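# Which anchored planar algebras come from 3-categories?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hungar showed that an anchored planar algebra can be drawn with tubes inside a 3-category, provided that its ambient category and its module tensor category are both fusion. We remove all finiteness and semisimplicity assumptions and find the exact conditions. Every anchored planar algebra comes from a Gray category. It comes from a planar pivotal one if and only if it has a nondegenerate form. It comes from a spatial Gray category with duals if and only if the ambient category is ribbon and there is a nondegenerate spherical form. The last result covers infinite depth examples, which we show cannot come from any such 3-category with finite-dimensional spaces of 3-morphisms.

## 1. Introduction

### 1.1 Known results

An anchored planar algebra $P$ in a braided pivotal category $\mathcal V$ consists of objects $P[n]$ and morphisms $Z(t)$ indexed by anchored planar tangles $t$. Henriques, Penneys and Tener [HPT1, HPT2] proved that $P[n]=\mathrm{Tr}(x^{\otimes n})$, where $x$ generates a pivotal module tensor category $\mathcal C$ over $\mathcal V$, and $\mathrm{Tr}$ is right adjoint to the action $\Phi:\mathcal V\to\mathcal C$. They draw tangles as strings on tubes.

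Hungar [Hu] interpreted these tubes in a 3-category. Take 1-morphisms $M:A\to B$ and $N:B\to A$, and a 2-morphism $F:1_A\to N\square M$ with right adjoint $F^*$. Each $y\in\mathrm{End}(M)$ has a tube
$$T(y)=F^*\,(N\square y)\,F\in\mathrm{End}(1_A).$$
His Theorem A says that the $T(x^n)$ form an anchored planar algebra if the 3-category is planar pivotal and has "half-traciators" satisfying two axioms. We say that $P$ is *presented* in a 3-category if it arises from such tubes, with $\mathcal V$ a full subcategory of $\mathrm{End}(1_A)$. The precise meaning is in Definition 2.1.

To my knowledge, the best existence result is Hungar's Theorem B. It presents $P$, with $\mathrm{End}(1_A)\simeq\mathcal V$, **when $\mathcal V$ and $\mathcal C$ are both fusion categories**. The hypothesis on $\mathcal C$ is a standing assumption of [Hu, §3], although it is not repeated in the statement. Example 6.2 shows that it cannot simply be dropped.

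There are two related groups of results. Spherical fusion categories form a pivotal tricategory [Sch] and give invariants of arbitrary separating surfaces [LMWW]. Without finiteness, and for $\mathcal V=\mathrm{Vec}$, Liu [Liu] and Costantino–Geer–Patureau-Mirand–Turaev [CGPT] evaluate graphs on boundaries of handlebodies. These last two works do not construct a 3-category with duals.

### 1.2 New results

A *form* on $P$ is a morphism $\psi:P[0]\to1$. Let $\mathrm{pair}_n$ be the multiplication tangle $P[n]\otimes P[n]\to P[2n]$ followed by $n$ nested caps. Let $\mathrm{rot}$ be the one-click rotation. As in the unitary theory [HPT3], we use two conditions on $\psi$.

- It is *nondegenerate* if every $b_n=\psi\circ Z(\mathrm{pair}_n):P[n]\otimes P[n]\to1$ is the evaluation of a duality.
- It is *spherical* if $\psi\circ Z(\mathrm{cap})\circ Z(\mathrm{rot})=\psi\circ Z(\mathrm{cap})$ as maps $P[2]\to1$.

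In Theorems A and B, $\mathcal V$ is any braided pivotal category and $P$ is any anchored planar algebra in it.

**Theorem A.**

1. *$P$ is presented in a Gray category in which $N$ is right adjoint to $M$, with unit $F$.*
2. *$P$ is presented in a planar pivotal Gray category if and only if it has a nondegenerate form. In that case one can take $\mathrm{End}(1_A)\simeq\mathcal V$ and $\mathrm{End}(M)\simeq\mathcal C$.*

Part 2 is the conclusion of Hungar's theorem under a necessary and sufficient hypothesis. It contains the fusion case (Example 6.1).

Hungar's construction does not require $N$ to be dual to $M$, so it only provides surfaces built from $F$ and $F^*$. The full calculus of surfaces in 3-space needs a spatial Gray category with duals [BMS]. Our main result decides when one exists.

**Theorem B.** *The following are equivalent.*

1. *$P$ is presented in a spatial Gray category with duals, with $N=M^\#$, with $F$ the fold, and with the canonical half-traciators of §3.*
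2. *$\mathcal V$ is ribbon and $P$ has a nondegenerate spherical form.*

The Gray category we construct assigns an isotopy invariant 3-morphism to every decorated surface in a cube, whatever its genus, knotting or nesting. State sums cannot supply it, because they sum over all simple objects of $\mathcal C$. Instead, we evaluate a diagram by neck cutting when its $B$-region is a union of handlebodies, and *by zero otherwise*. We then apply a $\mathcal V$-valued version of the universal construction of [BHMV].

The last theorem shows that the conclusions of Theorems A(2) and B cannot be combined.

**Theorem C.** *Let $\mathrm{End}_{\mathcal V}(1)$ be the ground field. Suppose that $P$ is presented in a planar pivotal Gray category, that $N$ is adjoint to $M$, and that $\mathrm{End}(1_A)$ has finite-dimensional Hom spaces. Then $\sum_n\dim(P[n])\zeta^n$ is a rational function.*

Along the way we show that Hungar's half-traciators exist, and that his two axioms hold automatically, whenever $F$ is the unit of an adjunction $M\dashv N$ (Proposition 3.1). We do not decide whether a nondegenerate form suffices for a Gray category with duals that is not spatial.

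## 2. Conventions and cited results

Everything is linear over a field $\Bbbk$. The category $\mathcal V$ is essentially small, additive and idempotent complete, with braiding $\beta$ and twist $\theta$. We often omit $\otimes$. An adjunction $f\dashv g$ has counit $fg\to1$. A pivotal category has evaluations $\mathrm{ev}_z:z^*z\to1$ and $\widetilde{\mathrm{ev}}_z:zz^*\to1$.

### 2.1 Anchored planar algebras

We use three facts from [HPT1, HPT2].

**(H1)** A pivotal module tensor category is a pivotal category $\mathcal C$ with a braided pivotal functor $v\mapsto(\Phi(v),e_{v,-})$ from $\mathcal V$ to its centre. We require $\Phi$ to have a right adjoint $\mathrm{Tr}$. Write $f^\flat:\Phi(v)\to y$ for the adjunct of $f:v\to\mathrm{Tr}(y)$. The unit $i$, the multiplication $\mu$, and the traciator $\tau_{y,z}:\mathrm{Tr}(yz)\to\mathrm{Tr}(zy)$ are determined by
$$i^\flat=\mathrm{id},\qquad(\mu\circ(f\otimes g))^\flat=f^\flat\otimes g^\flat,$$
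$$(\mathrm{ev}_z\,y)\circ\big(z^*(\tau_{y,z}\circ f)^\flat\big)\circ e_{v,z^*}=(y\,\widetilde{\mathrm{ev}}_z)\circ(f^\flat z^*).\tag{1}$$
Equation (1) is the usual definition of $\tau$ with one $z$-strand bent down. These maps satisfy
$$\tau_{1,y}=\theta_{\mathrm{Tr}(y)},\qquad\tau_{y,z}\circ\mu_{y,z}=\mu_{z,y}\circ\beta\circ(1\otimes\theta).\tag{2}$$

**(H2)** For symmetrically self-dual $x\in\mathcal C$, the objects $\mathrm{Tr}(x^n)$ form an anchored planar algebra. The unit, multiplication, rotation, cup and cap tangles act by $i$, $\mu$, $\tau$, and $\mathrm{Tr}$ of cups and caps. Together with ribbon braids, these tangles generate all tangles. Every $P$ arises in this way, with every object of $\mathcal C$ a summand of a sum of objects $\Phi(v)x^n$ [HPT2, Theorem A].

**(H3)** Tangles are strings on tubes. Take a ball in a cube, with $r$ legs ending on the bottom face and one on the top. A tangle $t$ with $r$ inputs can be drawn on its lateral surface so that the anchor lines run straight up the back. Call the result $Y(t)$. Composition of tangles is stacking. The unit is a bowl, multiplication is a pair of pants, and rotation takes the last strand round the back of the tube.

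Two systems of anchor lines on one planar tangle differ by a ribbon braid $\gamma$. The picture $Y(t\cdot\gamma)$ is isotopic to $Y(t)$ with its legs braided and twisted by $\gamma$. The braiding and twist axioms of $P$ say that $Z(t\cdot\gamma)=Z(t)\circ\gamma$.

### 2.2 Gray categories

We write $\square$ for composition of 1-morphisms and for whiskering. Juxtaposition denotes composition of 2-morphisms, and $\circ$ denotes composition of 3-morphisms. For 2-morphisms $f:p\to q$ and $g:p'\to q'$, the interchanger is
$$\chi_{g,f}:(q\square g)(f\square p')\to(f\square q')(p\square g).$$
It is invertible, natural and multiplicative in each variable, and compatible with whiskering.

A Gray category is *planar pivotal* if every 2-morphism has chosen adjunctions $f\dashv f^*\dashv f$, with $f^{**}=f$, subject to two conditions. The choices must be strictly compatible with identities, composition and whiskering. The left and right mates of every 3-morphism must agree. See [DR, Definition 2.2.3].

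A *Gray category with duals* [BMS, Definition 3.10] is a planar pivotal Gray category with the following data for each 1-morphism $p$:

- a dual $p^\#$, with $p^{\#\#}=p$;
- a fold $\eta_p:1\to p\square p^\#$;
- an invertible triangulator $(\eta_p^*\square p)(p\square\eta_{p^\#})\to1_p$.

These data are compatible with identities and $\square$, and satisfy the swallowtail identity. Bending with folds gives a pseudofunctor $f\mapsto f^\#$ that reverses 2-morphisms. The two adjunctions of $f$ give two isomorphisms $f^\#\cong f^{*\#*}$. The category is *spatial* if they always agree [BMS, Definition 4.8]. On $\mathrm{End}(1_A)$ this is the ribbon condition.

Fix $M$, $N$ and $F\dashv F^*$ as in §1, with unit $\eta$ and counit $\varepsilon$. In composites passing through $N\square M$, we abbreviate $N\square y$ to $y$ and $w\square M$ to $w$. *Half-traciators* consist of a functor $z\mapsto z^\#$ into $\mathrm{End}(N)$ and natural isomorphisms
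$$\sigma_z:zF\to z^\#F,\qquad\rho_z:F^*z^\#\to F^*z.$$
In Hungar's notation, $\sigma=\tau^\ell$ and $\rho=(\tau^r)^{-1}$. Define
$$\begin{aligned}
s_{y,z}&=(\chi_{y,z^\#}F)\circ(y\sigma_z)&&:\ yzF\to z^\#yF,\\
m_{y,z}&=F^*y\,\varepsilon\,zF&&:\ T(y)T(z)\to T(yz),\\
r_{y,z}&=(\rho_z\,yF)\circ(F^*s_{y,z})&&:\ T(yz)\to T(zy).
\end{aligned}$$

**Definition 2.1.** A *presentation* of $P$ consists of:

- $M$, $N$ and $F\dashv F^*$, and a fully faithful braided functor $\iota:\mathcal V\to\mathrm{End}(1_A)$;
- a self-dual $x\in\mathrm{End}(M)$, with half-traciators for its powers;
- isomorphisms $\iota P[n]\cong T(x^n)$ that carry the unit, multiplication, rotation, cups and caps of $P$ to $\eta$, $m$, $r$, and $T$ of the cups and caps of $x$.

In a planar pivotal Gray category we require more. The functor $\iota$ is pivotal, $x$ is symmetrically self-dual, and the half-traciators are defined on all of $\mathrm{End}(M)$ and satisfy (2) for $(T,m,r)$. The relations (2) are Hungar's twist and braiding axioms.

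## 3. Tubes of an adjunction, and necessity

Suppose that $F$ is the unit of an adjunction $M\dashv N$. Then both functors
$$\mathrm{End}(M)\xrightarrow{\ y\mapsto yF\ }\mathrm{Hom}(1_A,N\square M)\xleftarrow{\ w\mapsto wF\ }\mathrm{End}(N)\tag{3}$$
are equivalences. Hence each $z$ has a mate $z^\#$ and a natural isomorphism $\sigma_z:zF\to z^\#F$. The mate functor is a monoidal equivalence that reverses products. It sends $a:zw\to1$ to the unique $a^\#:w^\#z^\#\to1$ such that
$$(a^\#\,yF)\circ(w^\#s_{y,z})\circ s_{yz,w}=y\,a\,F.\tag{4}$$
The case $y=1$ of (4) is the definition of $a^\#$. The general case follows by naturality and multiplicativity of $\chi$.

Let $z$ lie in a pivotal subcategory of $\mathrm{End}(M)$. Then $\widetilde{\mathrm{ev}}_z^{\,\#}$ is the counit of an adjunction $z^{*\#}\dashv z^\#$. Define $\rho_z$ to be the mate of $\sigma_{z^*}$ for the adjunctions
$$z^*F\dashv F^*z,\qquad z^{*\#}F\dashv F^*z^\#.$$
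We call $\sigma$ and $\rho$ the *canonical half-traciators*.

Put $\Phi(v)=M\square v$, $e_{v,y}=\chi_{v,y}$ and $\beta_{v,w}=\chi_{v,w}$. The axioms for $\chi$ make $\Phi$ a braided functor from $\mathrm{End}(1_A)$ to the centre of $\mathrm{End}(M)$.

**Proposition 3.1.** *The functor $T$ is right adjoint to $\Phi$. Let $\mathcal V\subset\mathrm{End}(1_A)$ and $\mathcal C\subset\mathrm{End}(M)$ be full monoidal subcategories with pivotal structures. Suppose that $\Phi$ restricts to a pivotal functor $\mathcal V\to\mathcal C$, and that $T(\mathcal C)\subset\mathcal V$. Then $i=\eta$, $\mu=m$ and $\tau=r$. In particular, (2) holds for $(T,m,r)$.*

In a planar pivotal Gray category one may take $\mathcal V=\mathrm{End}(1_A)$ and $\mathcal C=\mathrm{End}(M)$.

*Proof.* A morphism $f:v\to F^*yF$ corresponds to a morphism $f':Fv\to yF$. By (3), there is a unique $f^\flat:\Phi(v)\to y$ with $f^\flat F=f'\circ\chi_{v,F}$. This natural bijection is the adjunction, and $\eta^\flat=\mathrm{id}$.

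For $g:w\to T(z)$ we have $(m\circ(f\otimes g))'=(yg')\circ(f'w)$. Precomposing with $\chi_{vw,F}=(\chi_{v,F}w)\circ(\Phi(v)\chi_{w,F})$ gives $f^\flat g^\flat F$. So $m=\mu$.

Now let $f:v\to T(yz)$. Let $h:z^*Fv\to yF$ be the adjunct of $r_{y,z}\circ f$ under $z^*F\dashv F^*z$. We compute $h\circ\chi_{v,z^*F}$ in two ways.

First, $\chi_{v,z^*F}=(z^*\chi_{v,F})\circ(e_{v,z^*}F)$, so
$$h\circ\chi_{v,z^*F}=\big[(\mathrm{ev}_z\,y)\circ(z^*(r_{y,z}\circ f)^\flat)\circ e_{v,z^*}\big]F.$$

Second, the definition of $\rho_z$ as a mate gives
$$h=(\widetilde{\mathrm{ev}}_z^{\,\#}\,yF)\circ\big(z^{*\#}(s_{y,z}\circ f')\big)\circ(\sigma_{z^*}v).$$
Naturality and multiplicativity of $\chi$ give
$$(\sigma_{z^*}v)\circ\chi_{v,z^*F}=(z^{*\#}\chi_{v,F})\circ s_{\Phi(v),z^*}.$$
Using naturality of $s$ and then (4), we obtain
$$\begin{aligned}
h\circ\chi_{v,z^*F}&=(\widetilde{\mathrm{ev}}_z^{\,\#}\,yF)\circ(z^{*\#}s_{y,z})\circ s_{yz,z^*}\circ(f^\flat z^*F)\\
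&=\big[(y\,\widetilde{\mathrm{ev}}_z)\circ(f^\flat z^*)\big]F.
\end{aligned}$$
By (3), the two expressions in square brackets are equal. Thus $r$ satisfies (1), which determines $\tau$. ∎

**Proposition 3.2.** *The conditions in Theorems A(2) and B are necessary.*

*Proof.* Let $\psi:F^*F\to1$ be the counit of $F^*\dashv F$. The composite
$$F^*x^nFF^*x^nF\to F^*x^nx^nF\to F^*F\to1$$
is the counit of a composite of three adjunctions, as observed in [Hu]. It equals $b_n$. Since $\iota$ is fully faithful, $\psi$ is a nondegenerate form on $P$.

Now assume condition 1 of Theorem B. Then $\mathrm{End}(1_A)$ is ribbon, so $\mathcal V$ is ribbon. Left and right mates agree, and by spatiality the two identifications of $z^\#$ with $(z^{*\#})^*$ agree. Therefore $\rho_z$ is also the mate of $\sigma_{z^*}$ for the adjunctions $F^*z\dashv z^*F$ and $F^*z^\#\dashv z^{*\#}F$. In terms of counits, this says
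$$\psi\circ T(\widetilde{\mathrm{ev}}_z)\circ(\rho_z\,z^*F)=\psi\circ(F^*\mathrm{ev}_z^\#F)\circ(F^*z^\#\sigma_{z^*}).$$
Precompose with $F^*s_{z^*,z}$ and apply (4) with $y=1$ and $a=\mathrm{ev}_z$. The result is
$$\psi\circ T(\widetilde{\mathrm{ev}}_z)\circ r_{z^*,z}=\psi\circ T(\mathrm{ev}_z).$$
For $z=x$, both evaluations are the cap. So $\psi$ is spherical. ∎

## 4. Proof of Theorem A

By (H2), write $P[n]=\mathrm{Tr}(x^n)$ with $x$ generating $\mathcal C$. Since $\mathcal V$ is rigid, the canonical maps
$$w\otimes\mathrm{Tr}(c)\to\mathrm{Tr}(\Phi(w)c),\qquad\mathrm{Tr}(c)\otimes w\to\mathrm{Tr}(c\,\Phi(w))$$
are invertible. Thus $\Phi\dashv\mathrm{Tr}$ is an adjunction of $\mathcal V$-bimodule functors.

### 4.1 Part 1

We use a strict model of the Morita 3-category; compare [BJS, Hu]. Let $\mathbb G$ be the Gray category of linear 2-categories, 2-functors, pseudonatural transformations and modifications. Let $A$ and $B$ be the 2-categories of small linear right module categories over $\mathcal V$ and $\mathcal C$.

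Let $M=-\boxtimes_{\mathcal V}\mathcal C$ be the universal balanced product, formed by generators and relations with no completion. Let $N$ be restriction along $\Phi$. The universal property gives $M\dashv N$, with unit $F:a\mapsto a\boxtimes1$.

Bimodule functors induce pseudonatural transformations between the functors $-\boxtimes_{\mathcal V}\mathcal K$. Modifications between these are exactly the bimodule natural transformations. Indeed, a modification is determined by its component at $\mathcal V$, since every object of a module category is the image of $1$ under a module functor from $\mathcal V$. Compatibility with the module endofunctors of $\mathcal V$ makes that component left linear.

We may therefore compute with bimodules. The 1-morphisms $1_A$, $M$ and $N\square M$ correspond to ${}_{\mathcal V}\mathcal V_{\mathcal V}$, ${}_{\mathcal V}\mathcal C_{\mathcal C}$ and ${}_{\mathcal V}\mathcal C_{\mathcal V}$. The unit $F$ corresponds to $\Phi$, so $\mathrm{Tr}$ induces a right adjoint $F^*$.

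For $y\in\mathcal C$, the functor $L_y=y\otimes-$ is a $\mathcal V$–$\mathcal C$-bimodule functor, with left module structure $e_{-,y}$. This defines a monoidal functor $L:\mathcal C\to\mathrm{End}(M)$. Right module transformations $L_y\to L_z$ are morphisms $y\to z$, and they are left linear by naturality of $e$. So $L$ is fully faithful. Using $\beta$ in the same way gives a fully faithful $\iota:\mathcal V\to\mathrm{End}(1_A)$.

Under $\mathcal V\boxtimes_{\mathcal V}\mathcal C\simeq\mathcal C$ we have $M\square\iota(v)\cong L_{\Phi(v)}$. The interchanger of $\iota(v)$ with $L_y$ is the left module structure of $L_y$ at $v$, namely $e_{v,y}$. The same calculation with $\mathcal C=\mathcal V$ shows that $\iota$ is braided.

The counit $\Phi\mathrm{Tr}(y)\to y$ has an adjunct
$$a_y:\iota(\mathrm{Tr}\,y)\to T(L_y).$$
This is a module transformation $\mathrm{Tr}(y)\otimes w\to\mathrm{Tr}(y\Phi(w))$. Its component at $w=1$ is the identity, so it is invertible.

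Thus $\iota$ and $L$ identify the given module tensor category, including its adjunction, with their essential images. Proposition 3.1 and (H2) now prove part 1.

### 4.2 Nondegeneracy as a second adjunction

A form $\psi$ gives maps $\psi_v:\mathrm{Tr}\,\Phi(v)\cong v\otimes\mathrm{Tr}(1)\to v$. Define
$$\Psi_{c,v}:\mathrm{Hom}(c,\Phi(v))\to\mathrm{Hom}(\mathrm{Tr}\,c,v),\qquad h\mapsto\psi_v\circ\mathrm{Tr}(h).$$

**Lemma 4.1.** *The following are equivalent: $\psi$ is nondegenerate; all $\Psi_{c,v}$ are bijective; all $\Psi_{c,1}$ are bijective.*

*Proof.* Duality and left linearity of $\mathrm{Tr}$ identify $\Psi_{\Phi(w)c,v}$ with $\Psi_{c,w^*v}$. So the last two conditions are equivalent. Since $x$ generates, they hold if and only if all $\Psi_{x^n,v}$ are bijective.

There are natural bijections
$$\mathrm{Hom}(c,\Phi(v))\cong\mathrm{Hom}(v^*,\mathrm{Tr}(c^*)),\qquad\mathrm{Hom}(\mathrm{Tr}\,c,v)\cong\mathrm{Hom}(v^*\otimes\mathrm{Tr}\,c,1).$$
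By the definition of $\mu$, they turn $\Psi_{c,v}$ into $f\mapsto\psi\circ\mathrm{Tr}(\mathrm{ev}_c)\circ\mu\circ(f\otimes1)$. For $c=x^n$ this is $f\mapsto b_n\circ(f\otimes1)$. By the Yoneda lemma, it is bijective for all $v$ exactly when $b_n$ is a duality. ∎

### 4.3 Part 2

Necessity is Proposition 3.2. Let $\psi$ be nondegenerate. The 3-morphism $F^*F\cong\iota\mathrm{Tr}(1)\to1$ given by $\psi$ has components $\psi_v$. By Lemma 4.1 it is the counit of an adjunction $\mathrm{Tr}\dashv\Phi$. Since this counit is a bimodule transformation, so is the unit. Hence $F\dashv F^*\dashv F$ in $\mathbb G$.

**Step 1: cyclic 3-morphisms.** We use a 3-categorical version of the pivotal cover [Sh]. Consider 2-morphisms of $\mathbb G$ equipped with adjunctions $f\dashv f^*\dashv f$. Such data can be composed and whiskered, and $*$ exchanges the two adjunctions.

For $\alpha:f\to g$, let $\alpha^\circ:f\to g$ be the unique 3-morphism whose left mate is the right mate of $\alpha$. The operation $\alpha\mapsto\alpha^\circ$ is linear and preserves identities, compositions and whiskering. Call $\alpha$ *cyclic* if $\alpha^\circ=\alpha$. Cyclic 3-morphisms are closed under these operations and under inverses.

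Both mates of the unit of one adjunction are the counit of the other, so units are cyclic. Likewise counits are cyclic. By naturality, both mates of $\chi_{g,f}$ equal $\chi_{g^*,f^*}$, so interchangers are cyclic. Therefore equipped 2-morphisms and cyclic 3-morphisms form a planar pivotal Gray category.

Equip $F$ as above. Equip $\iota(v)$ and $L_y$ using the pivotal structures of $\mathcal V$ and $\mathcal C$. Then the tensorators of $\iota$ and $L$, and all morphisms in their images, are cyclic. The isomorphism $M\square\iota(v)\cong L_{\Phi(v)}$ is cyclic because $\Phi$ is pivotal. The map $a_y$ is a composite of such morphisms with a unit and an interchanger, so it is cyclic too. From now on write $y$ for $L_y$.

**Step 2: the half-traciators.** For $z\in\mathcal C$, the mate $z^\#$ has the two-sided adjoint $z^{*\#}$. With this equipment, (3) gives $\sigma_z^\circ=(\gamma F)\circ\sigma_z$ for a unique automorphism $\gamma$ of $z^\#$. Twisting the adjunction $z^{*\#}\dashv z^\#$ by an automorphism of $z^\#$ multiplies $\sigma_z^\circ$ by that automorphism. Equip $z^\#$ with the twist by $\gamma^{-1}$. Then $\sigma_z$ is cyclic.

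For $a:zw\to1$ in $\mathcal C$, equation (4) shows that $a^\#F$ is cyclic. We have $(a^\#F)^\circ=(a^\#)^\circ F$, and whiskering with $F$ is faithful by (3). So $a^\#$ is cyclic. The same argument applies to the mate of any morphism of $\mathcal C$.

In particular $\widetilde{\mathrm{ev}}_z^{\,\#}$ is cyclic. It follows that $\rho_z$ and the comparison isomorphism $z^{*\#}\cong(z^\#)^*$ are composites of cyclic 3-morphisms.

**Step 3: the category.** Let $\mathcal H$ have objects $A,B$, and words in $M,N$ as 1-morphisms. Its 2-morphisms are formal composites of whiskerings of $F$, $\iota(v)$, $y$, $y^\#$ and their $*$-duals. Its 3-morphisms are all cyclic 3-morphisms between these composites. It is planar pivotal and contains all the data above.

We claim that $\iota$ and $L$ are essentially surjective onto $\mathrm{End}_{\mathcal H}(1_A)$ and $\mathrm{End}_{\mathcal H}(M)$. Consider a 2-morphism $1_A\to1_A$ or $M\to M$. The generators $F$ and $\iota(v)$ are inserted only in $A$-regions, so never inside a pair $N\square M$. Hence each $F^*$ removes a pair that was created by a single $F$.

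The string diagram thus consists of points $\iota(v)$, unnested closed curves, and possibly one through strand. Consecutive layers from different components act on disjoint parts of a word, so an interchanger swaps them. Sort the layers by component. Using $\sigma$ and interchangers, each closed curve is isomorphic to some $T(y)\cong\iota(\mathrm{Tr}\,y)$. Together with $M\square\iota(v)\cong L_{\Phi(v)}$, this proves the claim.

So $\iota$ and $L$ are pivotal equivalences. Transport the half-traciators along $L$. By Proposition 3.1 they satisfy (2) and present $P$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Necessity is Proposition 3.2. Assume that $\mathcal V$ is ribbon and that $\psi$ is nondegenerate and spherical.

We use two classical results. The first is the Reshetikhin–Turaev evaluation of $\mathcal V$-coloured ribbon graphs [RT]. It is isotopy invariant. It is unchanged when the part of a graph inside a ball is replaced by an *equivalent* graph, meaning one with the same evaluation.

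The second is Alexander's theorem, in the following form. A properly embedded disc cuts a 3-ball into two balls. A disjoint family of such discs is determined up to isotopy by its boundary.

### 5.1 Diagrams

A *diagram* in a cube consists of the following.

- A compact 3-dimensional submanifold $H$, the *solid*, whose frontier $S$ is a properly embedded surface. We colour $H$ by $B$ and its complement by $A$.
- Finitely many small disjoint discs on $S$, the *inputs*, each with an anchor point on its boundary.
- Disjoint strands on $S$ outside the inputs. They are closed, or end on $\partial S$ or on inputs away from the anchor points.
- A $\mathcal V$-coloured ribbon graph outside $H$. At each input meeting $n$ strand ends, one incoming ribbon of colour $P[n]$ ends at the centre, with its framing pointing to the anchor point.

Diagrams are taken up to isotopy relative to the boundary. A diagram is *internal* if $H$ misses the boundary of the cube. All identifications with standard pictures below preserve orientation.

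Let $O_n$ be a horizontal $B$-disc with $n$ points on the front of its boundary. We have three kinds of standard diagram.

- $Y(t):O_{n_1}\cdots O_{n_r}\to O_n$ is the tube diagram of (H3).
- $d:O_0\to\emptyset$ is a dome.
- $j_n:P[n]\to O_n$ is a bowl with one input at its lowest point. The anchor points to the back, and $n$ strands run up the front.

Write $J$ for a tensor product of bowls $j_{n_1}\otimes\dots\otimes j_{n_r}$.

### 5.2 Collapsing a ball

Let $K$ be a component of $H$ that is a ball in the interior of the cube. Choose a point $\infty\in\partial K$ off the strands and inputs. Choose disjoint anchor lines from the inputs to $\infty$, arriving side by side. They may cross strands.

These choices give a tangle $t$ with no output strands, and identify a neighbourhood of $K$ with $d\circ Y(t)\circ J$. To *collapse* $K$ is to replace this neighbourhood by the coupon $\psi\circ Z(t)$. In other words, we erase $K$, prolong the ribbons along the anchor lines with the surface framing, and put the coupon at $\infty$.

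**Lemma 5.1.** *Up to equivalence, the collapse does not depend on the choices.*

*Proof.* First keep $\infty$ fixed and change the anchor lines, so that $t$ becomes $t\cdot\gamma$. Ribbon braids slide past bowls. So by (H3), the neighbourhood is $d\circ Y(t\cdot\gamma)\circ J\circ\gamma^{-1}$. The new collapse is
$$\psi\circ Z(t\cdot\gamma)\circ\gamma^{-1}=\psi\circ Z(t).$$

Next move $\infty$ along a path that avoids the inputs, dragging the anchor lines. The ribbon graph changes by an isotopy. The tangle changes only when $\infty$ crosses a strand. At such a crossing, delete a small disc around the crossing point to get a tangle $u$ with two output strands. The labels before and after are
$$\psi\circ Z(\mathrm{cap})\circ Z(u)\qquad\text{and}\qquad\psi\circ Z(\mathrm{cap})\circ Z(\mathrm{rot})^{\pm1}\circ Z(u).$$
They agree by sphericality. These moves connect any two choices. ∎

### 5.3 Cutting

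Let $\hat b_n:1\to P[n]\otimes P[n]$ be the coevaluation belonging to $b_n$. Define
$$q_n=\big((d\circ Y(\mathrm{pair}_n))\otimes1\big)\circ(1\otimes j_n\otimes1)\circ(1\otimes\hat b_n):O_n\to P[n].$$
The solid of $q_n$ simply closes off the incoming tube. So for any tangle $t$ with $n$ output strands, the solid of $q_n\circ Y(t)\circ J$ is one ball, and
$$q_n\circ Y(t)\circ J\quad\text{collapses to}\quad(b_n\otimes1)\circ(Z(t)\otimes\hat b_n)=Z(t).\tag{5}$$

A *cutting disc* is a properly embedded disc in $H$ whose boundary lies in $S$, misses the inputs, and is transverse to the strands. It comes with an identification of a neighbourhood with the cylinder $\mathrm{id}_{O_n}$. To *cut* along it is to replace that cylinder by $j_n\circ q_n$. The new solid is $H$ cut open along the disc. This is a braided version of the cutting moves of [Liu, CGPT].

**Lemma 5.2.** *Cutting a ball component and then collapsing the two resulting balls is equivalent to collapsing the original ball.*

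*Proof.* The cutting disc divides the ball into a lower and an upper part, as seen from its cylinder. Put $\infty$ on the upper part. Let the anchor lines from the lower part run up the back of the cylinder and stay adjacent. Keep the other anchor lines on the upper part. Lemma 5.1 allows these choices.

The tangle is now a composite $u\circ_k t$, and the neighbourhood of the ball is
$$d\circ Y(u)\circ(1\otimes Y(t)\otimes1)\circ J.$$
By Alexander's theorem, we may take the cutting disc to be the one between $Y(t)$ and $Y(u)$. Cutting inserts $j_n\circ q_n$ there. By (5), collapsing the two balls gives
$$\psi\circ Z(u)\circ(1\otimes Z(t)\otimes1)=\psi\circ Z(u\circ_k t).\qquad∎$$

Now consider an internal diagram. A *complete system* is a finite family of disjoint cutting discs that cuts $H$ into balls. One exists exactly when every component of $H$ is a handlebody. The next lemma is the classical disc surgery argument.

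**Lemma 5.3.** *Let $\mathcal D$ be a complete system, and let $\mathcal E$ be any finite family of disjoint cutting discs. By adding and deleting discs, through complete systems, one can change $\mathcal D$ into a system disjoint from $\mathcal E$.*

*Proof.* Adding a disjoint disc preserves completeness. So does deleting a disc whose two sides lie in different balls. We may therefore replace the discs of $\mathcal D$ by parallel copies transverse to $\mathcal E$. We induct on the number of intersection curves.

If there are any, choose an innermost circle on a disc of $\mathcal E$, or an outermost arc if there are no circles. It cuts off a disc $E_0$ whose interior misses $\mathcal D$. Let $D\in\mathcal D$ contain the chosen curve. Surger $D$ along $E_0$ and push the result off $D$, towards $E_0$. For an arc this gives two discs. For a circle it gives one disc and a sphere, and we discard the sphere.

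The new discs miss $\mathcal D$. Together they meet $\mathcal E$ in fewer curves than $D$ does. Perturb them into cutting discs and add them to $\mathcal D$.

In the cut-open solid, the new discs split off a ball whose boundary contains just one of the two copies of $D$. The rest of its boundary consists of the new discs and a thin pair of pants or annulus in $S$. So $D$ may be deleted. This lowers the number of intersection curves. ∎

### 5.4 Evaluation

For an internal diagram $X$, define a morphism $\langle X\rangle$ of $\mathcal V$ as follows.

- If some component of $H$ is not a handlebody, put $\langle X\rangle=0$.
- Otherwise cut along a complete system, collapse all the balls, and evaluate the resulting ribbon graph.

**Proposition 5.4.**

1. *$\langle X\rangle$ is well defined and isotopy invariant.*
2. *$\langle X\rangle$ is unchanged by cutting along any cutting disc.*
3. *If a smaller cube meets $X$ in an internal diagram $X'$, then replacing $X'$ by the coupon $\langle X'\rangle$ does not change $\langle X\rangle$.*

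*Proof.* (1) By Lemmas 5.1 and 5.2, adding a disc to a complete system does not change the value. Given two complete systems, Lemma 5.3 lets us assume that they are disjoint. Both then give the value of their union. An isotopy transports all the choices, so the value is isotopy invariant.

(2) Let $E$ be the disc. If $H$ is a union of handlebodies, Lemma 5.3 gives a complete system containing $E$, and we compute both values with it. If $H$ is not a union of handlebodies, then neither is the cut solid, because attaching a 1-handle to a union of handlebodies gives a union of handlebodies. Both values are then zero.

(3) Each component of $H$ lies inside or outside the smaller cube. If one of them is not a handlebody, both values are zero. Otherwise, cut and collapse on each side separately, and use locality of the ribbon graph evaluation. ∎

### 5.5 A Gray category of diagrams

The following construction is in the spirit of [CMS, GMW]. We use depth for $\square$, with the rightmost factor in front. We use width for composing 2-morphisms and height for composing 3-morphisms.

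The Gray category $\mathfrak D$ has objects $A,B$. Its 1-morphisms are alternating words in $M:A\to B$ and $N:B\to A$. The operation $\#$ reverses a word and exchanges the two letters. The *elementary* 2-morphisms are:

- the folds $F:1_A\to N\square M$ and $G:1_B\to M\square N$, and their mirror images $F^*$ and $G^*$;
- a marked point $x=x^*:M\to M$;
- for each $v\in\mathcal V$, an upward and a downward point $1_A\to1_A$ of colour $v$, framed in the depth direction and exchanged by $*$.

A 2-morphism is a composable sequence of whiskered elementary ones. We draw it in a horizontal square, with its terms in order of width. The drawing is unique up to a contractible choice.

The 3-morphisms $f\to g$ are linear combinations of diagrams with $f$ on the bottom face and $g$ on the top. These diagrams are products on the left and right faces and are blank on the front and back. All compositions glue cubes.

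The remaining structure is as follows.

- Interchangers are traces of the isotopies that slide two drawings past each other in width.
- The 2-morphism $f^*$ is the mirror image of $f$. Its units and counits sweep the drawing through a half turn about an axis in the depth direction.
- The fold of a word consists of nested elementary folds.
- A triangulator is the trace of the isotopy that straightens a zigzag.

**Lemma 5.5.** *$\mathfrak D$ is a spatial Gray category with duals.*

*Proof.* Compositions of words and sequences are strictly associative and unital. On isotopy classes, gluing cubes is associative and unital and satisfies interchange. Interchangers are natural because a small cube slides along the trace of an isotopy. They are multiplicative because a slide can be performed one piece at a time. They visibly commute with whiskering.

Units and counits are compatible with composition and whiskering by construction. The adjunction identities follow by straightening the swept path. Both mates of a diagram are isotopic to its half turn about the depth axis. So $\mathfrak D$ is planar pivotal. Duals and folds are compatible with identities and $\square$ by definition.

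For the remaining axioms we use one observation. Suppose that a diagram has an inverse diagram, and that its top and bottom drawings have no closed curves. Stacking it with its inverse gives an identity diagram, whose sheets are discs. The middle level cuts these discs along arcs. So the sheets of the original diagram are discs, and they are determined by their boundaries.

The swallowtail identity and the compatibility of triangulators with $\square$ are equations between unmarked diagrams of this kind. Hence they hold.

Finally, the two isomorphisms $f^\#\cong f^{*\#*}$ are multiplicative in $f$. It suffices to compare them when $f$ is a whiskered elementary 2-morphism. By the observation, their sheets agree, which settles the folds. For $x$, each diagram also has a single arc on a disc, and this arc is determined by its ends. For a point $v$, each diagram also has a single ribbon in a ball component of the complement of the sheets. After erasing the sheets, the two ribbons are the two sides of the ribbon identity. So both are unknotted and have the same framing, and the diagrams are isotopic. ∎

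### 5.6 The quotient

A *context* $C$ embeds the cube in a larger cube and extends the boundary data to a diagram outside it, so that the result is internal. Call a 3-morphism $\xi$ of $\mathfrak D$ *null* if $\langle C[\xi]\rangle=0$ for every context $C$.

Composition or whiskering with a fixed diagram can be absorbed into the context. So the null 3-morphisms form an ideal. Let $\mathcal G$ be the quotient of $\mathfrak D$ by this ideal. All the axioms are equations between composites, so $\mathcal G$ is a spatial Gray category with duals.

By Proposition 5.4(3), every internal diagram $X$ equals the coupon $\langle X\rangle$ in $\mathcal G$. The trivial context shows that a coupon with nonzero label is not null. Hence sending $v$ to its upward point defines a fully faithful functor $\iota:\mathcal V\to\mathrm{End}_{\mathcal G}(1_A)$. It is braided and pivotal, since crossings, cups and caps evaluate to those of $\mathcal V$.

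The drawing of $T(x^n)$ is $O_n$. Proposition 5.4(2) gives $j_n\circ q_n=\mathrm{id}$ in $\mathcal G$. Equation (5) for the identity tangle gives $q_n\circ j_n=\mathrm{id}$. So $j_n:\iota P[n]\to T(x^n)$ is invertible, and (5) becomes
$$Y(t)\circ(j_{n_1}\otimes\dots\otimes j_{n_r})=j_n\circ\iota Z(t)\qquad\text{for every tangle }t.\tag{6}$$

The object $x=x^*$ is symmetrically self-dual. The unit $\eta$ is the bowl, and $m$ is the pair of pants. Each of $\sigma_x$ and $\rho_x$ is a disc with one arc, which slides a strand round a fold. Thus $r_{x^{n-1},x}=Y(\mathrm{rot})$.

Equation (6) now says that the $j_n$ present $P$. The relations (2) hold by Proposition 3.1. This proves Theorem B. ∎

## 6. Sharpness and examples

*Proof of Theorem C.* Applying $*$ to the unit and counit of the adjunction shows that $N$ is both left and right adjoint to $M$. So $W=N\square M$ is adjoint to itself, with some unit $U:1_A\to W\square W$. The equivalence (3) for $W$ gives
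$$E:=\mathrm{End}(1_W)\cong\mathrm{End}(U)\cong\mathrm{Hom}(1,U^*U).$$
The last space is a Hom space of $\mathrm{End}(1_A)$. Hence $E$ is finite-dimensional.

For a 2-morphism $f:p\to q$, let $\ell_f:\mathrm{End}(1_q)\to\mathrm{End}(1_p)$ surround a 3-morphism $\alpha$ by an $f$-loop:
$$\ell_f(\alpha):\ 1_p\to f^*f\xrightarrow{f^*\alpha f}f^*f\to1_p.$$
The chosen adjunctions are compatible with composition, so $\ell_{gf}=\ell_f\ell_g$. Therefore
$$\dim P[n]=\ell_{F^*x^nF}(1)=\ell_F\,(\ell_{N\square x})^n\,\ell_{F^*}(1).$$
The operator $\ell_{N\square x}$ acts on $E$. By Cayley–Hamilton, the dimensions satisfy a linear recurrence. ∎

**Example 6.1 (semisimple categories of any size).** Suppose that $\mathcal V$ and $\mathcal C$ are semisimple, with $\mathrm{End}(1)=\Bbbk$ in both. Choose $\psi$ with $\psi\circ i=1$. For $h:c\to1$ and $f:1\to\mathrm{Tr}(c)$ we have
$$\Psi_{c,1}(h)\circ f=h\circ f^\flat.$$
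Both composition pairings are perfect, so $\Psi_{c,1}$ is bijective. By Lemma 4.1, $\psi$ is nondegenerate. Thus Theorem A(2) applies with any number of simple objects.

The spherical condition can be tested on $\mathrm{Hom}(1,P[2])\cong\mathrm{End}(x)$, where it says that left and right traces agree. So Theorem B applies whenever $\mathcal V$ is also ribbon and $\mathcal C$ is spherical.

**Example 6.2 (Temperley–Lieb).** Let $\mathcal V$ be the fusion category of finite-dimensional complex vector spaces. Let $P$ be the Temperley–Lieb planar algebra with loop value $\delta$.

For $\delta=0$ we have $P[2]=\mathbb C$ and $b_2=0$ for every form. So $P$ has no planar pivotal presentation, although Theorem A(1) applies to it.

For $\delta\ge2$, Example 6.1 applies, so $P$ is presented in a spatial Gray category with duals. Its nonzero dimensions are the Catalan numbers, and
$$\sum_n\dim(P[n])\zeta^n=\frac{1-\sqrt{1-4\zeta^2}}{2\zeta^2}$$
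is not rational. By Theorem C, every such presentation has infinite-dimensional spaces of 3-morphisms. In particular, no pivotal 3-category of fusion categories can provide one.

The same example shows that one cannot require $\mathrm{End}(1_A)\simeq\mathcal V$ in Theorem B. It also shows that one cannot require both this equivalence and $M\dashv N$ in Theorem A(2).
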